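\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}\newcommand{\R}{\mathbf{R}}\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}\newcommand{\A}{\mathbf{A}}\newcommand{\G}{\mathbf{G}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fc}{\mathfrak{c}}\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\cyc}{cyc}
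\DeclareMathOperator{\real}{Re}\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\begin{document}
\title{The error term in the Weyl law for algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the automorphic characters of a torus over a number field with analytic conductor at most $X$. Petrow stated an asymptotic formula with an error of Vinogradov--Korobov type, and a power saving under the Artin conjecture. We show that the error is governed by units. When a certain unit rank is zero, we save a power of $X$ unconditionally. When it is one, we save $\exp(c\log X\log\log\log X/\log\log X)$, and we show that a power saving can fail, already for Hecke characters of a real quadratic field. In higher rank, where the earlier argument also has a gap, we save $\exp(c\sqrt{\log X\log\log X})$. For every torus we compute the leading constant and obtain a power saving for a smoothed count.
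\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and statement of results}
Sarnak, Shin and Templier \cite{SST} suggested ordering the automorphic representations of a reductive group by analytic conductor. Once the growth of such a family is known, one is led to ask:

\begin{question} How large is the error term in the count? Does it always save a power? \end{question}

For $\GL_n$ see the work of Brumley and Mili\'cevi\'c \cite{BM} and Brumley, Lesesvre and Mili\'cevi\'c \cite{BLM}, and for quaternion algebras that of Lesesvre \cite{Le}. The study of tori was begun by Brooks and Petrow \cite{BP} and taken up in general by Petrow \cite{Pe}.

Let $T$ be a non-trivial torus over a number field $k$, with splitting field $K$, cocharacter lattice $Y$ and dual torus $\widehat T=\Hom(Y,\C^\times)$. Let $r$ be an $m$-dimensional algebraic representation of $\widehat T\rtimes\Gal(K/k)$. \emph{We assume throughout that $r|_{\widehat T}$ is faithful.} Let $\nu$ be a Haar measure on the group $\cA(T)$ of unitary characters of $T(k)\backslash T(\A)$. Write $\fc(\chi)$ for the analytic conductor with respect to $r$ (see \S\ref{conductors}), and put
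\[ \cN(X)=\nu(\{\chi\in\cA(T):\fc(\chi)\le X\}). \]
With $\log_j$ denoting the $j$-fold logarithm, \cite[Thm.~1.1]{Pe} states that
\begin{equation}\label{petrow}
\cN(X)=X^AP(\log X)+O\big(X^A\exp(-c(\log X)^{3/5}(\log_2X)^{-1/5})\big)
\end{equation}
for an explicit $A$ and a polynomial $P$. It also states that the error is $O(X^{A-\delta})$ if certain Artin $L$-functions are holomorphic. We shall see that the Artin conjecture plays no part in the problem, and that the second half of the Question has a negative answer.

We need some definitions. Let $M$ be the multi-set of weights $\mu\in Y$ of $r$, and for $S\subseteq M$ let $D(S)=\bigcap_{\mu\notin S}\ker\mu\subseteq\widehat T$. A \emph{layer} is a connected component $C\neq\{1\}$ of some $D(S)$. Let $\cC$ be the finite set of layers, and put
\[ S_C=\{\mu\in M:\mu|_C\not\equiv1\},\qquad m_C=|S_C|,\qquad d_C=\dim C,\qquad a_C=\frac{d_C+1}{m_C}, \]
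\[ A=\max_{C}a_C,\qquad B=\max_C\frac{d_C+1/2}{m_C}\le A-\frac1{2m}. \]
This $A$ is the exponent in \eqref{petrow}. We call $C$ \emph{extremal} if $a_C=A$, and write $\cC_{\ex}$ for the set of extremal layers. The group $\Gamma=\Gal(\bar k/k)$ acts on the torsion points of $\widehat T$, and hence on $\cC$, by
\[ \gamma*z=(\gamma z)^{\cyc(\gamma)^{-1}}, \]
where $\cyc$ is the cyclotomic character. Let $k_C$ be the fixed field of the stabilizer of $C$, and let $b=|\Gamma\backslash\cC_{\ex}|$.

Let $T(\cO_v)$ be the maximal compact subgroup of $T(k_v)$, and let $U=T(k)\cap\prod_{v\nmid\infty}T(\cO_v)$ be the group of units of $T$. Let $H_C\subseteq T_K$ be the subtorus generated by the images of the $\mu\notin S_C$, and let $X_C\subseteq X^*(T)$ be the group of characters trivial on $H_C$. We define $\rho=\rho(T,r)$ to be the least integer $\ge0$ with the following property: for every extremal $C$, the $\xi\in X_C$ with $\rank\xi(U)\le\rho$ span $X_C\otimes\Q$. Thus
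\[ \rho\le\min(\rank U,\ \rank\cO_K^\times), \]
and $\rho=0$ if all extremal layers are points.

\begin{theorem}\label{MT1}
There are a polynomial $P$ and a constant $c>0$ such that, as $X\to\infty$,
\[ \cN(X)=X^AP(\log X)+O\big(X^AR_\rho(X)^{-c}\big),\qquad
R_\rho(X)=\begin{cases} X&\text{if }\rho=0,\\ \exp(\log X\log_3X/\log_2X)&\text{if }\rho=1,\\ \exp(\sqrt{\log X\log_2X})&\text{if }\rho\ge2.\end{cases} \]
\end{theorem}

The power saving does not extend to $\rho=1$. The proof of this uses a recent theorem on shifted primes \cite{OAI}, stated below as Theorem \ref{shifted}.

\begin{theorem}\label{MT2}
Let $T=\G_m$ and $r=\mathrm{id}$, so that $\cN(X)\sim c_kX^2$ counts the Hecke characters of $k$. Every real biquadratic field has a quadratic subfield $k$ for which
\[ \limsup_{X\to\infty}\frac{\log|\cN(X)-c_kX^2|}{\log X}=2. \]
In particular, there is no power saving over at least one of $\Q(\sqrt2)$, $\Q(\sqrt3)$, $\Q(\sqrt6)$.
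\end{theorem}

We turn to the leading constant, which was left open in \cite[\S1.1, Remark 2]{Pe}. Choose Haar measures on the $T(k_v)$ so that each $T(\cO_v)$ has volume $1$ and $\nu$ is dual to the quotient measure on $T(k)\backslash T(\A)$. Using the dual measure on the Pontryagin dual $T(k_v)^\wedge$, put
\[ Z_v(s,x)=\int_{T(k_v)^\wedge}\chi(x)\,\fc_v(\chi)^{-s}\,d\chi\qquad(x\in U). \]
Let $\zeta_{\ex}=\prod_{C\in\Gamma\backslash\cC_{\ex}}\zeta_{k_C}$, with Euler factors $\zeta_{\ex,v}$ (equal to $1$ for $v\mid\infty$), and let $\zeta_{\ex}^*=\lim_{s\to1}(s-1)^b\zeta_{\ex}(s)$. In \S\ref{kummer} we attach to each $x\in U\cap H_C$ a Kummer character $\psi_{C,x}$ of $\Gal(\bar k/k_C)$. Let $U_0$ be the group of $x\in U$ such that $x\in H_C$ and $\psi_{C,x}=1$ for all extremal $C$.

\begin{theorem}\label{MT3}
The polynomial $P$ has degree $b-1$. Its leading coefficient is
\begin{equation}\label{constant}
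\frac{\zeta_{\ex}^*}{A\,(b-1)!\,\prod_{C\in\Gamma\backslash\cC_{\ex}}m_C}\ \sum_{x\in U_0}\ \prod_v\frac{Z_v(A,x)}{\zeta_{\ex,v}(1)}>0,
\end{equation}
where the sum and the products converge absolutely.
\end{theorem}

Finally, smoothing restores a power saving for all tori. The archimedean part of $\fc$ is a product of factors $1+|\kappa|$ with $\real\kappa\ge0$. Let $\fc^*\asymp\fc$ be obtained by using $|1+\kappa|$ in their place.

\begin{theorem}\label{MT4}
Let $a$ run over the distinct numbers $a_C$ exceeding $B$, and let $\eps>0$.
\begin{enumerate}
\item For every $T$ and $r$ there are polynomials $P_a^*$, with $\deg P_A^*=b-1$, such that
\[ \int_{\cA(T)}e^{-\fc^*(\chi)/X}\,d\nu(\chi)=\sum_aX^aP_a^*(\log X)+O(X^{B+\eps}). \]
\item If $U$ is finite, there are polynomials $P_a$ such that
\[ \cN(X)=\sum_aX^aP_a(\log X)+O(X^{\vartheta+\eps}),\qquad \vartheta=A-\frac{A-B}{1+[k:\Q]\,|\cC|/4}. \]
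Under the Lindel\"of hypothesis for Hecke $L$-functions one may take $\vartheta=B$.
\end{enumerate}
\end{theorem}

\begin{rems}
\begin{enumerate}
\item For $\rho=0$, Theorem \ref{MT1} removes the Artin conjecture from \cite[Thm.~1.1]{Pe}. For $\rho=1$ it raises the exponent $3/5$ in \eqref{petrow} to $1-o(1)$. Theorem \ref{MT2} disproves the conditional assertion of \cite[Thm.~1.1]{Pe}, since for Hecke characters the only $L$-function involved is $\zeta_k$ (see \cite[Example 1.4]{Pe}).

\item For $\rho\ge2$ our error term is weaker than \eqref{petrow}. However, the proof of \eqref{petrow} rests on \cite[Thm.~5.3]{Pe}, which bounds the Euler product of the $Z_v(s,x)$ to the left of $A$ uniformly in $x\in U$. That bound is false in general. For Hecke characters the product over the finite places is
\begin{equation}\label{gm}
\zeta_k(s)^{-1}\sum_{\fd\mid x-1}\varphi(\fd)\Nm\fd^{-s}.
\end{equation}
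If $\alpha$ is a unit of infinite order and $x=\alpha^{j!}$, this tends to infinity with $j$ for each real $s\in(1,2)$. We do not know whether \eqref{petrow} holds for $\rho\ge2$; see the end of \S\ref{lower}.

\item The set $\cC_{\ex}$ is the set $\widetilde\Sigma_0$ of \cite{Pe}, and the degree $b-1$ is the one given there, except that our action uses the inverse of the cyclotomic character. The inverse reflects the relation $\Fr z=z^q$ satisfied by tame parameters.

\item The idea of using an archimedean conductor that extends holomorphically comes from \cite{BLM}, where a power saving is stated for $\G_m$ with such a conductor and a sharp cutoff. In our argument this device costs a factor exponential in $|\Imag s|$, which explains the weight in Theorem \ref{MT4}(1).
\end{enumerate}
\end{rems}

\subsection{Examples}
\begin{example}\label{hecke}
Let $T=\G_m$ and $r=\mathrm{id}$. The only layer is $\C^\times$. We have $A=2$, $b=1$, $U_0=\{1\}$ and $\rho=\rank\cO_k^\times$. Formula \eqref{constant} becomes
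\[ c_k=\frac{\Res_{s=1}\zeta_k(s)}{2\zeta_k(2)^2}\prod_{v\mid\infty}Z_v(2,1), \]
which has the shape found in \cite{BM,BLM}.
\end{example}

\begin{example}
Let $T=\G_m$ and $r=z\oplus z^2\oplus z^2$. The layers are $\{-1\}$ and $\C^\times$, with $a_C=1$ and $2/3$ respectively. Hence $\rho=0$, and there is a power saving over every number field. Here $U_0=(\cO_k^\times)^2$, so the sum in \eqref{constant} may be infinite.
\end{example}

\subsection{Relation to the Manin conjecture}
Consider the finite measure
\[ \tau=\zeta^*_{\ex}\prod_v\zeta_{\ex,v}(1)^{-1}\fc_v(\chi_v)^{-A}\,d\chi_v \]
on $\prod_vT(k_v)^\wedge$. When $U_0$ is finite, we show in \S\ref{leading} that \eqref{constant} equals
\begin{equation}\label{peyre}
\frac{|U_0|}{A\,(b-1)!\,\prod m_C}\ \tau\Big(\Big\{(\chi_v):\prod_v\chi_v(x)=1\text{ for all }x\in U_0\Big\}\Big).
\end{equation}
This has the form of Peyre's constant \cite{Pey}, and of its analogue for number fields due to Loughran and Santens \cite{LS}, with $U_0$ in the role of the Brauer group.

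\subsection{Outline of the proof}
As in \cite{Pe}, Poisson summation writes
\[ Z(s)=\int_{\cA(T)}\fc(\chi)^{-s}\,d\nu(\chi) \]
as a sum over $x\in U$ of the products $Z(s,x)=\prod_vZ_v(s,x)$. There are then four steps.
\begin{enumerate}
\item We sort the tame characters by layers (\S\ref{nonarch}). This compares $Z(s,x)$ with a product of Hecke $L$-functions having no denominator. Alberts \cite{Al} proved a statement of this kind for finite Galois modules.
\item We show that the archimedean factors are summable over $U$ with a small power of the logarithmic height of $x$ to spare (\S\ref{arch}).
\item The comparison in step (1) fails at primes modulo which $x$ lies in $H_C$ although $x\notin H_C$. We estimate these primes (\S\ref{exceptional}) and shift each contour by an amount depending on $x$.
\item For $\G_m$ we find a smoothing under which every unit contributes positively (\S\ref{lower}). The error is then bounded below by the contribution of a single unit, which we choose by Erd\H os's construction for pseudoprimes \cite{E56}.
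\end{enumerate}

\section{Background and notation}
We write $\sigma=\real s$. Implied constants may depend on $T,r,\nu,\eps$, but never on $x$ or $s$. The letter $c$ denotes a small positive constant and $J$ a large integer; both may change from line to line.

\subsection{Local conductors}\label{conductors}
Let $F=k_v$. Let $L$ be a completion of $K$ above $v$ if $v$ is finite, and let $L=\C$ otherwise. Let $\varphi_\chi$ be the Langlands parameter of $\chi\in T(F)^\wedge$. The correspondence for tori \cite{La} is functorial, and takes composition with the norm to restriction of parameters. Hence
\[ r\circ\varphi_\chi|_{W_L}=\bigoplus_{\mu\in M}\chi_\mu,\qquad \chi_\mu=\chi\circ\Nm_{L/F}\circ\,\mu:L^\times\to\C^\times. \]

If $v$ is finite, with residue field of order $q$, then $\fc_v(\chi)=q^{a(r\circ\varphi_\chi)}$, where $a(\cdot)$ is the Artin conductor. With $e$ the ramification index of $L/F$, we have the standard relation
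\begin{equation}\label{artin}
a(r\circ\varphi_\chi)\ge\frac1e\sum_{\mu\in M}a(\chi_\mu),\qquad\text{with equality if }e=1;
\end{equation}
see \cite[\S3.1.1]{Pe}. A character trivial on $T(\cO_v)$ is a product of characters $|\xi|_v^{it}$ with $\xi\in X^*(T)$ defined over $F$, and their parameters are unramified. So $\fc_v(\chi)$ depends only on $\chi|_{T(\cO_v)}$, and
\[ Z_v(s,x)=\sum_{\chi\in T(\cO_v)^\wedge}\chi(x)\fc_v(\chi)^{-s}\qquad(x\in U). \]

If $v$ is archimedean, each irreducible constituent of $r$ on the local $L$-group contributes a factor $\Gamma_{F_j}(s+\kappa_j)$ to $L(s,r\circ\varphi_\chi)$, where $F_j\in\{\R,\C\}$ and $\real\kappa_j\ge0$ (see \cite[\S3]{Ta}). We put
\[ \fc_v(\chi)=\prod_j(1+|\kappa_j|)^{[F_j:\R]},\qquad \fc_v^*(\chi)=\prod_j|1+\kappa_j|^{[F_j:\R]}. \]
Finally $\fc=\prod_v\fc_v$. This is the conductor of \cite{Pe}, up to a constant factor that only rescales $X$.

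\subsection{Layers and Kummer characters}\label{kummer}
We regard $M$ as a finite $\Gamma$-set, by numbering the copies of each weight. For $S\subseteq M$ let $Y_S\subseteq Y$ be generated by the $\mu\notin S$. Then $D(S)=\Hom(Y/Y_S,\C^\times)$, and $Y_\varnothing=Y$ by faithfulness. Put $d(S)=\dim D(S)$.

If $C$ is a component of $D(S)$, then $S_C\subseteq S$ and $C$ is also a component of $D(S_C)$. By faithfulness every layer has $m_C\ge\max(1,d_C)$, so $A\le2$. Put $\sigma_0=\max_Cd_C/m_C$, so that $0<\sigma_0<B$. Then $d(S)\le\sigma_0|S|$ for all $S$, and
\begin{equation}\label{half}
d(S)-\sigma|S|\le-\tfrac12-\eps\qquad\text{if }D(S)\ne\{1\}\text{ and }\sigma\ge B+\eps.
\end{equation}

Let $T_S$ be the torus with cocharacter lattice $Y_S$, and let $\beta_S:T_S\to T$ be the natural map. Fix an isomorphism of $\Q/\Z$ with the roots of unity in $\bar k$. It identifies the finite group $F_S=\ker\beta_S$ with $(Y/Y_S)_{\rm tors}$, and $\gamma\in\Gamma$ then acts as $\cyc(\gamma)\gamma$. The components of $D(S)$ are the fibres of restriction to $(Y/Y_S)_{\rm tors}$. They therefore correspond bijectively to the characters of $F_S$, say $C\leftrightarrow e_C$, and
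\[ e_{\gamma*C}(\gamma y)=e_C(y)\qquad(y\in F_S). \]
If $C$ is a component of $D(S)$, then $\beta_S$ factors through an isogeny $T_S\to T_{S_C}$ and has image $H_C$. The character $e_C$ of $F_S$ is the pull-back of the character $e_C$ of $F_{S_C}$.

For $x\in U\cap H_C$ choose $y\in T_{S_C}(\bar k)$ above $x$, and define
\[ \psi_{C,x}(\gamma)=e_C(\gamma y/y)\qquad(\gamma\in\Gal(\bar k/k_C)). \]
Since $e_C$ is invariant under these $\gamma$, this is a character, and it is independent of $y$. It has bounded order and is multiplicative in $x$. As $U$ is finitely generated, \emph{only finitely many characters $\psi_{C,x}$ occur}.

\subsection{Local convergence}
The next lemma is proved in \cite[\S\S3.3, 4.2]{Pe}, at infinity by means of Brascamp--Lieb inequalities. Here is a short proof valid at all places.

\begin{lemma}\label{conv}
For every $v$, the integral $Z_v(s,x)$ converges absolutely for $\sigma>\sigma_0$.
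\end{lemma}

\begin{proof}
Let $\ft$ be the Lie algebra of $T(F)$, so that $\ft\otimes_FL=Y\otimes L$. Fix a non-trivial additive character $\psi$ of $F$. Write $\chi(\exp u)=\psi(\lambda(u))$ with $\lambda\in\ft^*$, where $u$ runs over $\ft$ if $v\mid\infty$ and over a fixed small lattice otherwise. Extend $\lambda$ $L$-linearly, and extend the normalized absolute value $|\cdot|_v$ to $L$. For $z$ in a fixed neighbourhood of $0$ in $L$ we have $\chi_\mu(\exp z)=\psi(\Tr_{L/F}(z\lambda(\mu)))$. By \eqref{artin} and the definition of the $\kappa_j$,
\[ \fc_v(\chi)\gg Q(\lambda):=\prod_{\mu\in M}\max(1,|\lambda(\mu)|_v). \]
The $\chi$ whose $\lambda$ lies in a given unit ball have bounded measure, and $Q$ varies by a bounded factor on such a ball. So it suffices to show that $Q^{-\sigma}$ is integrable on $\ft^*$.

Given $\lambda$, put $c_\mu=\log\max(1,|\lambda(\mu)|_v)$. Run through $M$ in order of increasing $c_\mu$, keeping each weight that is linearly independent of its predecessors. This gives a basis $I$ of $Y\otimes\Q$. For $t\ge0$ and $S=\{\mu:c_\mu>t\}$ we have $|I\cap S|=d(S)\le\sigma_0|S|$. Integrating over $t$ gives $\sum_Ic_\mu\le\sigma_0\sum_Mc_\mu$. Hence
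\[ Q(\lambda)^{-\sigma}\le\sum_{\text{bases }I\subseteq M}\ \prod_{\mu\in I}\max(1,|\lambda(\mu)|_v)^{-\sigma/\sigma_0}. \]
Fix $I$, and expand each $\mu\in I\subset\ft\otimes L$ in a basis of $L/F$. By multilinearity of the determinant, we can pick one coefficient $\mu'\in\ft$ from each $\mu$ so that the $\mu'$ form a basis of $\ft$. Since $|\lambda(\mu')|_v\ll|\lambda(\mu)|_v$, we are reduced to the convergence of $\int_F\max(1,|y|_v)^{-\sigma/\sigma_0}\,dy$.
\end{proof}

\section{Local non-archimedean theory}\label{nonarch}
Call a finite place $v$ \emph{good} if it is unramified in $K$ and prime to every $|F_S|$. Fix such a $v$, a place of $\bar k$ above it, and an arithmetic Frobenius element $\Fr$. Let $\F$ and $\F_L$ be the residue fields of $F$ and $L$, and let a bar denote reduction. The groups $F_S$ reduce isomorphically, so $k_C$ and $\psi_{C,x}$ are unramified above $v$.

Let $x\in U$, and let $C$ be a component of some $D(S)$ that is fixed by $\Fr$. If $\bar x\in H_C(\bar\F)$, put $u_C=e_C(\Fr y/y)$ for any $y\in T_{S_C}(\bar\F)$ above $\bar x$. Otherwise put $u_C=0$. Then $|u_C|\le1$, and
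\begin{equation}\label{uC}
u_C=\psi_{C,x}(\Fr)\qquad\text{if }x\in H_C.
\end{equation}

\begin{proposition}\label{local}
Let $0<\eps\le1/2$. Uniformly for good $v$, $x\in U$ and $\sigma\ge B+\eps$,
\[ Z_v(s,x)=1+\sum_{C\in\cC,\ \Fr*C=C}u_C\,q^{d_C-m_Cs}+O(q^{-1-\eps}). \]
\end{proposition}

\begin{proof}
Let $T^0=T(\cO_v)\supset T^1\supset\cdots$ be the congruence filtration. We have $T^0/T^1=T(\F)$, and $T^i/T^{i+1}\simeq\ft(\F):=(Y\otimes\F_L)^{\Fr}$ for $i\ge1$. For a character $\chi$ of $T^0$ put $S_i(\chi)=\{\mu:a(\chi_\mu)>i\}$. These sets are stable under $\Fr$, and $\fc_v(\chi)=\prod_{i\ge0}q^{|S_i(\chi)|}$ by \eqref{artin}. All subsets of $M$ in this proof are $\Fr$-stable.

\emph{Tame characters.} Let $\Pi_\le(S)$ and $\Pi_=(S)$ be the sums of $\chi(\bar x)$ over the characters of $T(\F)$ with $S_0(\chi)\subseteq S$ and with $S_0(\chi)=S$, respectively. The groups $\mu(\F_L^\times)$, $\mu\notin S$, generate $T_S(\F_L)$, and the norm to $T_S(\F)$ is onto by Lang's theorem. So $S_0(\chi)\subseteq S$ if and only if $\chi$ kills $\beta_S(T_S(\F))$. As in \cite[\S3.2]{Pe}, orthogonality gives
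\begin{equation}\label{fibre}
\Pi_\le(S)=\frac{|T(\F)|}{|T_S(\F)|}\,|\beta_S^{-1}(\bar x)(\F)|=q^{d(S)}\big(|\beta_S^{-1}(\bar x)(\F)|+O(q^{-1})\big).
\end{equation}
If the fibre has a geometric point $y$, then it has $|F_S^{\Fr}|$ rational points when $\Fr y/y\in(\Fr-1)F_S$, and none otherwise. This number is the sum of $e(\Fr y/y)$ over the $\Fr$-invariant characters $e$ of $F_S$. In all cases, then, $|\beta_S^{-1}(\bar x)(\F)|$ is the sum of $u_C$ over the $\Fr$-fixed components $C$ of $D(S)$.

Let $S'\subseteq S$. If $d(S')=d(S)$, the components of $D(S')$ are the components $C$ of $D(S)$ with $S_C\subseteq S'$. If $d(S')<d(S)$, there is no such $C$. In both cases
\[ \Pi_\le(S')=q^{d(S)}\Big(\sum_{C\in\pi_0(D(S))^{\Fr},\ S_C\subseteq S'}u_C+O(q^{-1})\Big). \]
M\"obius inversion over $S'$ now yields
\[ \Pi_=(S)=q^{d(S)}\Big(\sum_{\Fr*C=C,\ S_C=S}u_C+O(q^{-1})\Big). \]
If $D(S)=\{1\}$, then $T_S=T$, and only the trivial character has $S_0(\chi)\subseteq S$. For the other $S$ we multiply by $q^{-s|S|}$, sum, and apply \eqref{half}. The tame characters thus give the main terms of the proposition, with an error $O(q^{-3/2})$.

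\emph{Wild characters.} Let $i\ge1$. The characters of $T^i/T^{i+1}$ correspond to linear forms $\lambda$ on $\ft(\F)$. As in Lemma \ref{conv}, $\chi_\mu$ is trivial on the $i$th unit group of $L$ exactly when $\lambda(\mu)=0$. Since $v$ is prime to the torsion of $Y/Y_S$, at most $q^{d(S)}$ forms satisfy this for all $\mu\notin S$.

Suppose that $\chi$ is trivial on $T^{j+1}$ but not on $T^j$, where $j\ge1$, and write $S_i=S_i(\chi)$. Then $S_{j+1}=\varnothing$, and $d(S_j)\ge1$ by the last paragraph. So \eqref{half} applies to each of $S_0\supseteq\dots\supseteq S_j$. The characters $\chi'$ of $T^0/T^{j+1}$ with $S_i(\chi')\subseteq S_i$ for all $i$ form a group. Filter it by triviality on the $T^i$. By \eqref{fibre} with $x=1$ and the last paragraph, its order is $O(\prod_{i\le j}q^{d(S_i)})$. There are at most $(j+2)^m$ chains $(S_i)$. The wild characters therefore contribute
\[ \ll\sum_{j\ge1}(j+2)^mq^{-(j+1)(1/2+\eps)}\ll q^{-1-\eps}.\qedhere \]
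\end{proof}

\section{Local archimedean theory}\label{arch}
\subsection{Decay over the units}
Write $T_\infty=\prod_{v\mid\infty}T(k_v)=T_c\times\fa$, with $T_c$ compact and $\fa$ a real vector space. Let $\ell:T_\infty\to\fa$ be the projection, fix a Euclidean norm on $\fa$, and put
\[ h(x)=100+\|\ell(x)\|. \]
Since $U$ is discrete in $T_\infty$, the map $\ell|_U$ has finite kernel and discrete image. The characters of $T_\infty$ are pairs $(\theta,t)\in T_c^\wedge\times\fa^*$. Twisting by $t$ multiplies the parameter by a central one, so
\begin{equation}\label{kappa}
\kappa_j(\theta,t)=\kappa_j(\theta,0)+i\langle t,l_j\rangle
\end{equation}
for fixed $l_j\in\fa$. Here $j$ runs over the gamma factors at all archimedean places. Put $\fc_\infty=\prod_{v\mid\infty}\fc_v$, $Z_\infty=\prod_{v\mid\infty}Z_v$, and $\widehat g(x)=\int_{T_\infty^\wedge}g(\chi)\chi(x)\,d\chi$. A star indicates that $\fc^*$ is used in place of $\fc$.

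\begin{proposition}\label{decay}
There is a function $w:U\to\R_{\ge0}$ with $\sum_{x\in U}w(x)h(x)^{1/4}<\infty$ such that, for $B\le\sigma\le3$,
\begin{equation}\label{poly}
|Z_\infty(s,x)|+|Z_\infty^*(s,x)|\le w(x)|s|^J.
\end{equation}
In the same strip,
\begin{equation}\label{expo}
Z^*_\infty(s,x)\ll\exp(|s|-ch(x)).
\end{equation}
\end{proposition}

\begin{proof}
We first work in the wider strip $(\sigma_0+B)/2\le\sigma\le4$. Choose a lattice $\Lambda\subset\fa^*$ and $0\le\phi\in C_c^\infty(\fa^*)$ whose $\Lambda$-translates sum to $1$. Then $\fc_\infty^{-s}$ is the sum of the functions
\[ f_{\theta,t_0}(t)=\phi(t-t_0)\,\fc_\infty(\theta,t)^{-s}\qquad(\theta\in T_c^\wedge,\ t_0\in\Lambda), \]
each supported on one component of $T_\infty^\wedge$. The function $\log(1+|\kappa|)$ is Lipschitz. By \eqref{kappa} we may therefore write
\[ f_{\theta,t_0}(t_0+t)=\fc_\infty(\theta,t_0)^{-s}\phi(t)\prod_jg_j(\langle t,l_j\rangle), \]
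where each $g_j:\R\to\C$ is supported in a fixed interval, is $O(1)$, and has Lipschitz constant $O(|s|)$. Write $g_j(y)=\int\check g_j(u)e^{iuy}\,du$. By Cauchy--Schwarz and Plancherel,
\[ \int|\check g_j(u)|(1+|u|)^{1/4}\,du\ll\|g_j\|_2+\|g_j'\|_2\ll|s|. \]
With $\widehat\phi$ the Euclidean Fourier transform of $\phi$, we have
\[ |\widehat f_{\theta,t_0}(x)|\ll\fc_\infty(\theta,t_0)^{-\sigma}\int\Big|\widehat\phi\Big(\ell(x)+\sum_ju_jl_j\Big)\Big|\prod_j|\check g_j(u_j)|\,du_j. \]
Moreover $\sum_{x\in U}h(x)^{1/4}|\widehat\phi(\ell(x)+y)|\ll(1+\|y\|)^{1/4}$ for $y\in\fa$. Hence, by Lemma \ref{conv},
\begin{equation}\label{pieces}
\sum_{\theta,t_0}\sum_{x\in U}h(x)^{1/4}|\widehat f_{\theta,t_0}(x)|\ll|s|^J\sum_{\theta,t_0}\fc_\infty(\theta,t_0)^{-\sigma}\ll|s|^JZ_\infty(\sigma,1)\ll|s|^J.
\end{equation}
By the mean value property, the supremum of $|s^{-J-2}Z_\infty(s,x)|$ over $B\le\sigma\le3$ is at most a constant times its area integral over the wider strip. By \eqref{pieces}, these integrals are summable against $h(x)^{1/4}$. The same argument applies to $\fc^*$, and \eqref{poly} follows.

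For \eqref{expo}, write
\[ |1+\kappa_j(\theta,t)|^2=\big(1+\kappa_j(\theta,0)+i\langle t,l_j\rangle\big)\big(1+\overline{\kappa_j(\theta,0)}-i\langle t,l_j\rangle\big). \]
Both factors have real part at least $1/2$ when $t$ is complex with small imaginary part. So $\log\fc^*_\infty$ extends holomorphically to a fixed tube, and there $\log\fc_\infty^*(\theta,t+iy)=\log\fc_\infty^*(\theta,t)+O(\|y\|)$. Move the $t$-integral to $\fa^*+iy$, where $\|y\|=c$ and $\langle y,\ell(x)\rangle=c\|\ell(x)\|$, and apply Lemma \ref{conv}.
\end{proof}

\subsection{Positivity}
Here we take $T=\G_m$, $r=\mathrm{id}$ and $v\mid\infty$, and put $n_v=[k_v:\R]$. The characters of $k_v^\times$ are $\chi(x)=(x/|x|)^l|x|_v^{it}$, with $l\in\{0,1\}$ if $v$ is real and $l\in\Z$ if $v$ is complex. We have $\kappa=|l|/n_v+it$ and $\fc_v(\chi)=(1+|\kappa|)^{n_v}$. Thus, for $\sigma>1$,
\begin{equation}\label{gamma}
\Gamma(n_vs)Z_v(s,x)=\int_0^\infty e^{-y}\cP_v(y,x)\,y^{n_vs}\frac{dy}y,\qquad\cP_v(y,x)=\int e^{-y|\kappa|}\chi(x)\,d\chi.
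\end{equation}

\begin{lemma}\label{pos}
For $x\in U$ we have $\cP_v(y,x)\ge0$ for all $y>0$, and $\cP_v(y,x)\gg h(x)^{-2}$ for $1\le y\le2$.
\end{lemma}

\begin{proof}
Insert the subordination formula
\[ e^{-y|\kappa|}=\frac y{2\sqrt\pi}\int_0^\infty e^{-y^2/4u}e^{-u|\kappa|^2}u^{-3/2}\,du \]
and integrate over $t$. Up to a positive constant, $\cP_v(y,x)$ equals
\[ y\int_0^\infty\exp\Big(-\frac{y^2+(\log|x|_v)^2}{4u}\Big)\Theta(u)\frac{du}{u^2},\qquad\Theta(u)=\sum_le^{-ul^2/n_v^2}(x/|x|)^l. \]
If $v$ is real, $\Theta(u)=1\pm e^{-u}$. If $v$ is complex, $\Theta$ is the heat kernel of the circle. In both cases $\Theta>0$, and $\Theta(u)\ge1/2$ for $u\ge10$. The range $h(x)^2\le u\le2h(x)^2$ gives the lower bound.
\end{proof}

The proof is unaffected if the real and imaginary parts of $\kappa$ are rescaled by positive constants.

\section{Global theory}
\subsection{Global conductor zeta function}
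Let $\chi_f$ be a character of $\prod_{v\nmid\infty}T(\cO_v)$, and let $\cA(\chi_f)$ be the set of $\chi\in\cA(T)$ restricting to it. For a Schwartz function $g$ on $T_\infty^\wedge$, Poisson summation for $T(k)\subset T(\A)$ reads
\begin{equation}\label{poisson}
\int_{\cA(\chi_f)}g(\chi_\infty)\,d\nu(\chi)=\sum_{x\in U}\widehat g(x)\chi_f(x).
\end{equation}
By mollifying in $t$, this extends to continuous compactly supported $g$ with $\sum_U|\widehat g|<\infty$, and in particular to the $f_{\theta,t_0}$. Multiply by $\prod_{v\nmid\infty}\fc_v(\chi_f)^{-s}$, and sum over $\theta$, $t_0$ and $\chi_f$. For $A<\sigma\le3$ the right side converges absolutely, by \eqref{pieces} and Proposition \ref{local} with $x=1$. So does the left side, since its terms are non-negative for real $s$. We obtain
\begin{equation}\label{Zsum}
Z(s)=\sum_{x\in U}Z(s,x),\qquad Z(s,x)=\prod_vZ_v(s,x),
\end{equation}
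and likewise for $Z^*$.

\subsection{The Euler product}
For $x\in U$ define
\[ L(s,x)=\prod_{C\in\Gamma\backslash\cC,\ x\in H_C}L(m_Cs-d_C,\psi_{C,x}). \]
By class field theory the factors are Hecke $L$-functions of the fields $k_C$. By \S\ref{kummer} only finitely many functions $L(s,x)$ occur. They grow polynomially in vertical strips, and their poles lie among the $a_C$. The pole at $A$ has order $b$ if $x\in U_0$, and smaller order otherwise.

If $x\notin H_C$, let $\cE_C(x)$ be the set of rational primes that divide $\Nm_{K/\Q}(\xi(x)-1)$ for every $\xi\in X_C$. If $x\in H_C$, let $\cE_C(x)$ be empty. In the first case $\xi(x)\ne1$ for some $\xi$ in a fixed basis of $X_C$, and the conjugates of the unit $\xi(x)$ are at most $e^{O(h(x))}$. So in both cases
\begin{equation}\label{count}
|\cE_C(x)|\ll h(x).
\end{equation}

\begin{proposition}\label{euler}
We have $Z(s,x)=Z_\infty(s,x)L(s,x)E(s,x)$, where $E(s,x)$ is holomorphic for $\sigma>B$ and $E(A,1)>0$. For $\sigma\ge B+\eps$,
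\[ E(s,x)\ll\exp\Big(O\Big(\sum_{C\in\cC}\ \sum_{p\in\cE_C(x)}p^{d_C-m_C\sigma}\Big)\Big). \]
\end{proposition}

\begin{proof}
Let $v\mid p$ be good. By \eqref{half} and the formula for an induced character, the Euler factor of $L(s,x)$ at $v$ is
\[ L_v(s,x)=1+\sum_{\Fr*C=C,\ x\in H_C}\psi_{C,x}(\Fr)\,q^{d_C-m_Cs}+O(q^{-1-\eps}). \]
If $x\notin H_C$ and $u_C\ne0$, then $p\in\cE_C(x)$. So \eqref{uC} and Proposition \ref{local} give
\[ \frac{Z_v(s,x)}{L_v(s,x)}=1+O\Big(q^{-1-\eps}+\sum_{C:\ p\in\cE_C(x)}p^{d_C-m_C\sigma}\Big). \]
At the finitely many other finite places this ratio is holomorphic and bounded, by Lemma \ref{conv}. Let $E$ be the product of all the ratios. They are positive when $x=1$ and $s=A$.
\end{proof}

\subsection{Exceptional primes}\label{exceptional}
Let $y$ be large and $0\le\eta\le1$. For any set $\cE$ of $O(y)$ primes, splitting the sum at $y$ gives
\begin{equation}\label{trivial}
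\sum_{p\in\cE}p^{-1+\eta}\ll y^\eta\log_2y.
\end{equation}
For the powers of a single unit one can do much better. The argument adapts those of Erd\H os \cite{E71} and Pomerance \cite{Po} for $2^N-1$ to prime ideals of any degree.

\begin{lemma}\label{erdos}
Fix $\alpha\in\cO_K^\times$ of infinite order. Let $h\to\infty$, let $1\le N\ll h$, and put $\eta=\log_3h/(12\log_2h)$. Then
\[ \sum_{p\mid\Nm(\alpha^N-1)}p^{-1+\eta}\le(\log h)^{o(1)}. \]
\end{lemma}

\begin{proof}
Put $y=\log h$ and $f=[K:\Q]!$, so that $y^{6\eta}=(\log y)^{1/2}$. For each $p$ in the sum choose a prime ideal above $p$ dividing $\alpha^N-1$, and let $o_p$ be the order of $\alpha$ modulo it. Then $o_p$ divides both $N$ and $p^f-1$. We count the $p\le z$ in three classes.

If $o_p\le z^{1/3}$, then $p$ divides $\prod_{d\le z^{1/3}}\Nm(\alpha^d-1)$. There are $O(z^{2/3})$ such $p$.

If $o_p$ has a prime factor $l>z^{1/3}$, then $l$ is one of the $O(y)$ prime factors of $N$, and $p$ lies in one of at most $f$ classes modulo $l$. There are $O(yz^{2/3})$ such $p$.

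Otherwise $o_p$ has a divisor $d\in(z^{1/3},z^{2/3}]$. Then $d\mid N$, and $p$ lies in one of at most $2f^{\omega(d)}$ classes modulo $d$, where $\omega(d)$ is the number of prime factors of $d$. The number of such $p$ is
\[ \ll z\sum_{d\mid N,\ d>z^{1/3}}\frac{f^{\omega(d)}}d\le z^{1-2\eta}Q,\qquad Q=\sum_{d\mid N}f^{\omega(d)}d^{-1+6\eta}. \]
By \eqref{trivial}, $\log Q\ll\sum_{l\mid N}l^{-1+6\eta}\ll(\log y)^{1/2}\log_2y$. Hence $Q=y^{o(1)}$.

The primes $p\le y^6$ contribute $O(y^{6\eta}\log_2y)$ to the sum in the lemma. The others contribute
\[ \ll\sum_{z=2^j\ge y^6}\big(yz^{-1/3+\eta}+Qz^{-\eta}\big)\ll1+Q/\eta=y^{o(1)}.\qedhere \]
\end{proof}

For a sufficiently small $c>0$ and $h\ge100$, put
\[ \delta(h)=\begin{cases}c&\text{if }\rho=0,\\ c\log_3h/\log_2h&\text{if }\rho=1,\\ c\log_2h/\log h&\text{if }\rho\ge2.\end{cases} \]

\begin{proposition}\label{key}
In the strip $A-\delta(h(x))\le\sigma\le3$, the only possible pole of $Z(s,x)$ is $s=A$, and
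\[ Z(s,x)\ll w(x)h(x)^{1/8}|s|^J|s-A|^{-b}. \]
\end{proposition}

\begin{proof}
Write $h=h(x)$. For small $c$ the strip stays a fixed distance to the right of $B$ and of every $a_C<A$. The non-extremal layers then contribute $O(1)$ to the sum in Proposition \ref{euler}. In view of \eqref{poly}, it suffices to show that for each extremal $C$
\[ \sum_{p\in\cE_C(x)}p^{-1+m\delta(h)}=o(\log h)\qquad(h\to\infty). \]
For $\rho\ge2$ this follows from \eqref{count} and \eqref{trivial}, provided $mc\le1/2$.

Let $\rho\le1$. Fix $\xi_1,\xi_2,\ldots\in X_C$ forming a basis of $X_C\otimes\Q$, with $\rank\xi_i(U)\le\rho$. Suppose first that every $\xi_i(x)$ is a root of unity, as always happens when $\rho=0$. Then $\xi(x)$ is a root of unity of $K$ for all $\xi\in X_C$, so $\cE_C(x)$ lies in a fixed finite set.

Otherwise some $\xi_i(x)$ has infinite order. Let $w_K$ be the number of roots of unity in $K$, and fix a generator $\alpha$ of the infinite cyclic group $\xi_i(U)^{w_K}$. Then $\xi_i(x)^{w_K}=\alpha^{\pm N}$ with $1\le N\ll h$. Every $p\in\cE_C(x)$ divides $\Nm(\alpha^N-1)$, and Lemma \ref{erdos} applies if $mc\le1/12$.
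\end{proof}

\section{Final counting}
\subsection{Proof of Theorem \ref{MT1}}\label{tauber}
Note that $\delta(h)^{-b}\ll h^{1/16}$. By Proposition \ref{key} and Cauchy's estimate, the coefficients of the polar part of $Z(s,x)$ at $A$ are $O(w(x)h(x)^{3/16})$. They are therefore summable over $U$, and we define $P$ by
\begin{equation}\label{Pdef}
X^AP(\log X)=\sum_{x\in U}\Res_{s=A}Z(s,x)\frac{X^s}s.
\end{equation}

Let $V\ge2$. Let $\Phi$ be a smooth majorant or minorant of the indicator function of $[0,1]$ on $[0,\infty)$, equal to it outside $[1-1/V,1+1/V]$, with $\Phi^{(j)}\ll_jV^j$. For $B\le\sigma\le3$ and $j\ge0$, its Mellin transform satisfies
\begin{equation}\label{mellin}
\widetilde\Phi(s)=s^{-1}+O(V^{-1}),\qquad\widetilde\Phi(s)\ll_jV^j|s|^{-j-1}.
\end{equation}
By \eqref{Zsum},
\[ \int_{\cA(T)}\Phi(\fc(\chi)/X)\,d\nu(\chi)=\sum_{x\in U}\frac1{2\pi i}\int_{(3)}Z(s,x)\widetilde\Phi(s)X^s\,ds. \]
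Move the contour for $x$ to $\sigma=A-\delta(h(x))$. By Proposition \ref{key}, the new integral is
\[ \ll w(x)h(x)^{3/16}V^{J+1}X^{A-\delta(h(x))}. \]
Using both choices of $\Phi$, we obtain
\[ X^{-A}\cN(X)-P(\log X)\ll\frac{(\log X)^{b-1}}V+V^{J+1}\sup_{h\ge100}h^{-1/16}X^{-\delta(h)}. \]
If $h\le R_\rho(X)$, then $\delta(h)\log X\gg\log R_\rho(X)$ in each of the three cases. If $h>R_\rho(X)$, then $h^{-1/16}<R_\rho(X)^{-1/16}$. So the supremum is $O(R_\rho(X)^{-c})$. Taking $V$ to be a small power of $R_\rho(X)$ completes the proof.\qed

\subsection{Proof of Theorem \ref{MT3}}\label{leading}
Put $\lambda(x)=\lim_{s\to A}(s-A)^bZ(s,x)$. By \eqref{Pdef}, $P$ has degree at most $b-1$, and its coefficient in that degree is $\sum_x\lambda(x)/(A(b-1)!)$. We have $\lambda(x)=0$ unless $x\in U_0$. For $x\in U_0$, Proposition \ref{local} shows that
\[ Z(s,x)\prod_{C\in\Gamma\backslash\cC_{\ex}}\zeta_{k_C}(1+m_C(s-A))^{-1} \]
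is an absolutely convergent Euler product near $s=A$. This gives the expression \eqref{constant}.

To prove that it is positive we compare with a smaller count, as is usual for abelian extensions (see \cite[\S1.2]{Al}). Let $g$ be the squared modulus of the Fourier transform of a non-zero smooth function on $T_\infty$ supported very near $1$. Then $\widehat g(1)>0$, and $\widehat g$ vanishes on $U\smallsetminus\{1\}$ because $U$ is discrete. Also $0\le g\ll\fc_\infty^{-3}$, since $g$ decays rapidly. For real $\sigma\downarrow A$, formula \eqref{poisson} gives
\[ Z(\sigma)\gg\int_{\cA(T)}g(\chi_\infty)\prod_{v\nmid\infty}\fc_v(\chi_v)^{-\sigma}\,d\nu(\chi)=\widehat g(1)L(\sigma,1)E(\sigma,1)\gg(\sigma-A)^{-b}. \]
By Proposition \ref{key} and dominated convergence, $(\sigma-A)^bZ(\sigma)\to\sum_x\lambda(x)$. Hence this sum is positive.\qed

\medskip
We also verify \eqref{peyre}. Let $U_0$ be finite and $x\in U_0$. Then $\chi_v(x)$ is a root of unity of bounded order, so
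\[ \tau(\{\chi_v(x)\ne1\})\ll Z_v(A,1)-\real Z_v(A,x). \]
This is summable over $v$ by Proposition \ref{local}. Thus $\prod_v\chi_v(x)$ is almost everywhere a finite product. Its $\tau$-integral is $\zeta^*_{\ex}\prod_vZ_v(A,x)/\zeta_{\ex,v}(1)$, and orthogonality on $U_0$ gives \eqref{peyre}.

\subsection{Proof of Theorem \ref{MT4}}
We may assume that no $a_C$ lies in $(B,B+\eps]$. For $B+\eps\le\sigma\le3$, Proposition \ref{euler} together with \eqref{half}, \eqref{count}, \eqref{trivial} and \eqref{expo} gives
\[ Z^*_\infty(s,x)E(s,x)\ll\exp\big(|s|-ch(x)+O(h(x)^{1/2}\log_2h(x))\big). \]
This is summable over $U$. Hence $Z^*(s)$ is meromorphic in this strip, with poles only at the $a_C$, and it is $O(|s|^Je^{|s|})$ away from them. The argument of \S\ref{leading} shows that the pole at $A$ has order $b$. The integral in (1) equals $\frac1{2\pi i}\int_{(3)}\Gamma(s)Z^*(s)X^s\,ds$. Since $\Gamma(s)\ll|s|^3e^{-\pi|s|/2}$, we may move the contour to $\sigma=B+\eps$. This proves (1).

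Now let $U$ be finite. Then $Z_\infty(s,x)E(s,x)$ is bounded in the strip. Since $\real(m_Cs-d_C)\ge1/2+\eps$, the convexity bound gives $Z(s)\ll|s|^\beta$ away from the poles, where
\[ \beta=\tfrac14\sum_{C\in\Gamma\backslash\cC}[k_C:\Q]=\tfrac14[k:\Q]\,|\cC|. \]
Argue as in \S\ref{tauber}, moving every contour to $\sigma=B+\eps$. By \eqref{mellin} the error is $O(X^{A+\eps}V^{-1}+X^{B+\eps}V^\beta)$, and we take $V=X^{(A-B)/(1+\beta)}$. Under the Lindel\"of hypothesis any $\beta>0$ is admissible.\qed

\subsection{Proof of Theorem \ref{MT2}}\label{lower}
Let $T=\G_m$ and $r=\mathrm{id}$ over a number field $k$ of degree $n$. Let $R:(0,\infty)\to[1,\infty)$ be non-decreasing, with $R(1)=1$ and $R(X)X^{-1/2}$ non-increasing.

\begin{proposition}\label{converse}
Suppose that $\cN(X)=c_kX^2+O(X^2/R(X))$. Then, uniformly for units $x\ne1$ and $X\ge1$,
\[ \sum_{\fd\mid x-1,\ \Nm\fd\le X}\varphi(\fd)\ll h(x)^{2n}\frac{X^2}{R(X)}. \]
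In particular, if $x-1$ has $\Pi$ prime ideal factors with norms in $(2z,5z]$, where $z\ge1$, then
\begin{equation}\label{test}
R((5z)^j)\ll h(x)^{2n}(25jz/\Pi)^j\qquad\text{uniformly for integers }1\le j\le\Pi.
\end{equation}
\end{proposition}

\begin{proof}
At a finite place we have $q^{-sa(\chi)}=(1-q^{-s})\sum_{j\ge a(\chi)}q^{-js}$. By orthogonality, $\prod_{v\nmid\infty}Z_v(s,x)$ is therefore given by \eqref{gm}. Put $G(s)=\prod_{v\mid\infty}\Gamma(n_vs)$, and
\[ W_x(X)=\frac1{2\pi i}\int_{(3)}G(s)\zeta_k(s)Z(s,x)X^s\frac{ds}s,\qquad W(X)=\sum_{x\in U}W_x(X). \]
By \eqref{gamma} and Mellin inversion,
\[ W_x(X)=\sum_{\fd\mid x-1}\varphi(\fd)\int_{\prod y_v^{n_v}\ge\Nm\fd/X}\ \prod_{v\mid\infty}e^{-y_v}\cP_v(y_v,x)\frac{dy_v}{y_v}. \]
Lemma \ref{pos} shows that every $W_x$ is non-negative. Keeping only $1\le y_v\le2$, we get for $x\ne1$
\begin{equation}\label{squeeze}
h(x)^{-2n}\sum_{\fd\mid x-1,\ \Nm\fd\le X}\varphi(\fd)\ll W_x(X)\le W(X)-W_1(X).
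\end{equation}

We have $\zeta_k(s)Z(s,1)=Z_\infty(s,1)\zeta_k(s-1)/\zeta_k(s)$. Moving the contour to $\sigma=3/2$ and using Example \ref{hecke}, we find
\[ W_1(X)=G(2)\zeta_k(2)c_kX^2+O(X^{3/2}). \]
On the other hand, $G(s)\zeta_k(s)=\int_0^\infty y^s\,d\mathsf m(y)$ for $\sigma>1$, where $\mathsf m$ is a positive measure. So \eqref{Zsum} gives $W(X)=\int\cN(Xy)\,d\mathsf m(y)$. The hypothesis holds trivially for bounded $X$, and $R(X)/R(Xy)\le\max(1,y^{-1/2})$. Therefore
\[ W(X)=G(2)\zeta_k(2)c_kX^2+O(X^2/R(X)). \]
As $R(X)\le X^{1/2}$ for $X\ge1$, the first assertion follows from \eqref{squeeze}.

For the second, take $X=(5z)^j$, and let $\fd$ run over the products of $j$ of the given primes. There are at least $(\Pi/j)^j$ of these, and each has $\varphi(\fd)\ge z^j$.
\end{proof}

\begin{corollary}\label{criterion}
Suppose that $\cO_k^\times$ is infinite, and let $0<\eta<\delta\le1/2$. Suppose that, along a sequence $z\to\infty$, there are $z^{1-o(1)}$ primes $p\in(2z,5z]$ that are norms of ideals of $k$ and for which $p-1$ has no prime factor above $z^\eta$. Then $\cN(X)-c_kX^2$ is not $O(X^{2-\delta})$.
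\end{corollary}

\begin{proof}
Let $\alpha$ be a unit of infinite order. Put $x=\alpha^N$, where $N$ is the product over primes $l\le z^\eta$ of the largest power of $l$ not exceeding $5z$. Then $\log h(x)\ll z^\eta\log z$. For each of the given primes we have $p-1\mid N$, so a prime ideal of norm $p$ divides $x-1$. Thus $\Pi\ge z^{1-o(1)}$.

Suppose that the error is $O(X^{2-\delta})$. Apply \eqref{test} with $R(X)=\max(1,X^\delta)$ and $j=\lfloor z^{\eta'}\rfloor$, where $\eta<\eta'<\delta$. Taking logarithms and dividing by $j\log z$ gives $\delta\le\eta'+o(1)$, a contradiction.
\end{proof}

The primes we need are supplied by the following theorem.

\begin{theorem}[OpenAI \cite{OAI}]\label{shifted}
For every fixed $\eta>0$, as $z\to\infty$ there are at least $z^{1-o(1)}$ primes $p\in(2z,5z]$ such that $p-1$ has no prime factor above $z^\eta$.
\end{theorem}

Now let $k_1,k_2,k_3$ be the quadratic subfields of a real biquadratic field. The limit superior in Theorem \ref{MT2} is at most $2$ by Theorem \ref{MT1}. If it were less than $2$ for all three fields, the three errors would be $O(X^{2-\delta})$ for a common $\delta\in(0,1/2]$. Apply Theorem \ref{shifted} with $\eta=\delta/2$. The three quadratic characters have trivial product, so each unramified prime splits in some $k_i$. Hence there is one $k_i$ in which at least a third of these primes split, for arbitrarily large $z$. This contradicts Corollary \ref{criterion}, and Theorem \ref{MT2} follows.\qed

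\begin{rems}
\begin{enumerate}
\item Theorem \ref{shifted} is used nowhere else. Its case $\eta>15/(32\sqrt e)=0.2843\ldots$ is due to Lichtman \cite[Thm.~1.1]{Li}, and that case alone rules out an error $O(X^{1.715})$ over one of the three fields.

\item A version of Theorem \ref{shifted} for primes that split in a given field would, by Corollary \ref{criterion}, show that the count of Hecke characters has a power saving exactly when $\cO_k^\times$ is finite. We have not proved such a version.

\item Suppose that \eqref{petrow} holds for the Hecke characters of $k$. Take $j=\lfloor(\log z)^{7/10}\rfloor$ in \eqref{test}. It follows that for every unit $x\ne1$ with $h(x)\le z^{10}$, the number $x-1$ has $O(z\exp(-(\log z)^{1/4}))$ prime ideal factors with norms in $(2z,5z]$. We know no proof of this when $\cO_k^\times$ has rank at least $2$. Any proof of \eqref{petrow} for all tori would have to supply one.
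\end{enumerate}
\end{rems}

\begin{thebibliography}{BLM}
\bibitem[Al]{Al} B. Alberts, \emph{Power savings for counting (twisted) abelian extensions of number fields}, arXiv:2402.03475.
\bibitem[BP]{BP} E. H. Brooks and I. Petrow, \emph{Counting automorphic forms on norm one tori}, Acta Arith. 183 (2018), 117--143.
\bibitem[BLM]{BLM} F. Brumley, D. Lesesvre and D. Mili\'cevi\'c, \emph{Conductor zeta function for the $\GL(2)$ universal family}, arXiv:2105.02068.
\bibitem[BM]{BM} F. Brumley and D. Mili\'cevi\'c, \emph{Counting cusp forms by analytic conductor}, arXiv:1805.00633.
\bibitem[E1]{E56} P. Erd\H os, \emph{On pseudoprimes and Carmichael numbers}, Publ. Math. Debrecen 4 (1956), 201--206.
\bibitem[E2]{E71} P. Erd\H os, \emph{On the sum $\sum_{d\mid2^n-1}d^{-1}$}, Israel J. Math. 9 (1971), 43--48.
\bibitem[La]{La} R. P. Langlands, \emph{Representations of abelian algebraic groups}, Pacific J. Math. 181 (1997), 231--250.
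\bibitem[Le]{Le} D. Lesesvre, \emph{Counting and equidistribution for quaternion algebras}, arXiv:1810.02787.
\bibitem[Li]{Li} J. D. Lichtman, \emph{Primes in arithmetic progressions to large moduli and shifted primes without large prime factors}, arXiv:2211.09641.
\bibitem[LS]{LS} D. Loughran and T. Santens, \emph{The leading constant in Malle's conjecture}, arXiv:2606.04983.
\bibitem[OAI]{OAI} OpenAI, \emph{Weighted dilation graphs, smooth shifted primes and totient fibers}, preprint, 24 September 2026, \url{https://github.com/openai/math}.
\bibitem[Pe]{Pe} I. Petrow, \emph{The Weyl law for algebraic tori}, arXiv:1808.09991.
\bibitem[Pey]{Pey} E. Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. 79 (1995), 101--218.
\bibitem[Po]{Po} C. Pomerance, \emph{On the distribution of pseudoprimes}, Math. Comp. 37 (1981), 587--593.
\bibitem[SST]{SST} P. Sarnak, S. W. Shin and N. Templier, \emph{Families of $L$-functions and their symmetry}, in: Families of automorphic forms and the trace formula, Springer, 2016, 531--578.
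\bibitem[Ta]{Ta} J. Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2 (1979), 3--26.
\end{thebibliography}
\end{document}
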